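\documentclass[10pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\LL}{{\mathbb L}}
\DeclareMathOperator{\supp}{supp}

\title{\bf A short proof that globally hyperbolic spacetimes\\
embed isometrically in $\LL^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\noindent{\small{\bf Abstract.} M\"uller and S\'anchez proved that every
globally hyperbolic spacetime has a steep Cauchy temporal function. It
therefore splits orthogonally with bounded lapse, and embeds isometrically
in a Minkowski spacetime $\LL^N$. We give a short proof which starts from
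the definition of global hyperbolicity.

The main observation is that the smaller of the two volumes $\mu(J^+(p))$,
$\mu(J^-(p))$ tends to zero as $p$ leaves compact sets. This allows one to
list local bump functions so that none of them spoils the preceding ones,
and a single recursion fixes their coefficients. The construction uses no
Cauchy hypersurface, no widening of the light cones and no
differentiability of volume functions.}
\end{quote}

\section{Introduction}

By Nash's theorem \cite{Na}, every Riemannian manifold is isometric to a
submanifold of a Euclidean space. Greene \cite{Gr} and Clarke \cite{Cl}
obtained the analogue for indefinite metrics, at the price of additional
timelike directions in the target. If only one timelike direction is
allowed, there are causal obstructions. M\"uller and S\'anchez
\cite[Th.~1.1]{MS} identified them as follows.

\begin{theorem}\label{t1}
For a Lorentzian manifold $(M,g)$, these two conditions are equivalent:

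(i) $(M,g)$ embeds isometrically in $\LL^N$ for some $N$.

(ii) $(M,g)$ is a stably causal spacetime and carries a smooth function
$\tau$ with $g(\nabla\tau,\nabla\tau)\le -1$ (a {\em steep temporal
function}).
\end{theorem}

This criterion follows quickly from Nash's theorem. The substantial part of
\cite{MS} is to verify it for globally hyperbolic spacetimes
\cite[Th.~1.2]{MS}. The result refines both the topological splitting of
Geroch \cite{Ge} and the orthogonal one of Bernal and S\'anchez
\cite{BeSa2}.

\begin{theorem}\label{t2}
Every globally hyperbolic spacetime $(M,g)$ has a steep Cauchy temporal
function $\tau$. This function yields a decomposition
\begin{equation}\label{split}
M=\R\times S,\qquad g=-\beta\,d\tau^2+g_\tau,\qquad 0<\beta\le 1,
\end{equation}
in which each slice $\{\tau\}\times S$ is a Cauchy hypersurface with
Riemannian metric $g_\tau$.
\end{theorem}

Several proofs of Theorem \ref{t2} are known. The original one starts from
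Geroch's Cauchy time function and performs two inductions across its
slices. The shortest one we know is Minguzzi's \cite{Mi1}. It also starts
from Geroch's function, and it rests on the theorem of Chru\'sciel, Grant
and Minguzzi \cite{CGM} that suitable volume functions are $C^1$, which
requires a study of the null cut locus. Other proofs come from the general
theory of cone fields, due to Bernard and Suhr \cite{BS1,BS2} and to
Minguzzi \cite{Mi3}; see also Fathi and Siconolfi \cite{FS} for smooth time
functions in that setting.

Our purpose is to give a proof which needs none of these results. It
yields directly the following stronger statement, also known (see
\cite{BS1} and \cite[Sect.~3]{Mi2}).

\begin{theorem}\label{t3}
Let $(M,g)$ be globally hyperbolic, and let $h$ be any continuous Riemannian
metric on $M$. There is a smooth function $\tau$ such that
\begin{equation}\label{hsteep}
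d\tau(v)\ge |v|_h\quad\text{for every future-directed causal vector }v.
\end{equation}
\end{theorem}

\begin{remark}\label{idea}
The function $\tau$ will be a sum of bump functions. A bump function which
increases towards the future near a point $p$ must decrease somewhere
else, but one may choose whether this defect lies to the future or to the
past of $p$. We make the choice by means of
$$
\rho=1/\min(V^+,V^-),\qquad V^\pm(p)=\mu(J^\pm(p)),
$$
where $\mu$ is a finite measure. The function $\rho$ is proper, and on one
of the two causal cones of $p$ it attains a strict minimum at $p$. So the
defect can always be placed where $\rho>\rho(p)$. If the bumps are added
from low to high values of $\rho$, each defect is repaired later and no
repair is undone.

The functions $V^\pm$ are Geroch's \cite{Ge}, and the bumps are those of
Bernal and S\'anchez \cite[Lemma 4.12]{BeSa1}. Absorbing a defect in a large
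multiple of a later term is a device used throughout \cite{MS}. In
elliptic theory, defects are pushed to infinity in a similar way to
construct subharmonic exhaustions \cite{De,NR}. What we add is the use of
$\rho$, in place of a time function, to orient and order the bumps. We are
not aware of an earlier argument of this kind.
\end{remark}

Theorems \ref{t1} and \ref{t2} together give the embedding theorem stated
in \cite{Cl} and proved in \cite{MS}.

\begin{corollary}\label{c1}
Every globally hyperbolic spacetime embeds isometrically in some $\LL^N$.
\end{corollary}

Section \ref{s2} lists the background and reduces Theorem \ref{t2} to
Theorem \ref{t3}. Section \ref{s3} proves Theorem \ref{t1}. The arguments
in these two sections are standard and are included for completeness. The
new proof occupies Section \ref{s4}, and the Appendix compares it with the
earlier ones.

\section{Preliminaries}\label{s2}

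Manifolds are connected and carry a $C^\infty$ atlas, and {\em smooth}
means $C^\infty$. As in \cite{MS}, the metric $g$ has signature
$(-,+,\dots,+)$ and class $C^k$, $3\le k\le\infty$. Causal vectors are
nonzero, and $|v|=\sqrt{|g(v,v)|}$. A {\em spacetime} is a time-oriented
Lorentzian manifold. It is {\em causal} if it has no closed causal curves,
and {\em stably causal} if some metric with strictly wider cones has none.
It is {\em globally hyperbolic} if it is causal and all the sets
$J^+(p)\cap J^-(q)$ are compact.

A smooth function $\tau$ is {\em temporal} if $\nabla\tau$ is past-directed
timelike; equivalently, $d\tau>0$ on future-directed causal vectors. It is
{\em steep} if moreover $|\nabla\tau|\ge1$. It is {\em Cauchy} if it takes
each real value exactly once on every inextensible causal curve, so that its
levels are Cauchy hypersurfaces. For a temporal function, the orthogonal
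sum $TM=\R\nabla\tau\oplus\ker d\tau$ gives
\begin{equation}\label{bar}
g=-\beta\,d\tau^2+\bar g,\qquad \beta=|\nabla\tau|^{-2},
\end{equation}
where $\bar g$ is positive semidefinite with radical $\R\nabla\tau$.

We shall quote the following facts.

\begin{itemize}
\item {\em Causal relations} \cite[Ch.~14]{O}. The sets $I^\pm(p)$ are open
and have $p$ in their closure. If $q\in J^+(p)$, then $J^+(q)\subset
J^+(p)$ and $I^+(q)\subset I^+(p)$.

\item {\em Convex neighborhoods} \cite[Ch.~5]{O}. Every point has an open
neighborhood $U$ which is a normal neighborhood of each of its points. For
$o,x\in U$, let $\sigma:[0,1]\to U$ be the geodesic from $o$ to $x$, and put
$\overrightarrow{ox}=\sigma'(0)$. This vector depends continuously on
$(o,x)$, and $x\mapsto\overrightarrow{ox}$ is a $C^{k-1}$ chart. By the Gauss
lemma, the function $Q_o(x)=g(\overrightarrow{ox},\overrightarrow{ox})$ has
gradient $2\sigma'(1)$ at $x$.

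\item {\em Nash's theorem} \cite{Na}, used only in Section \ref{s3}. A
Riemannian manifold with a $C^k$ metric, $3\le k\le\infty$, has a $C^k$
isometric embedding in some $\R^{N_0}$.

\item {\em Approximation} \cite[Ch.~2, Th.~2.6]{Hi}, used only when
$k<\infty$. Smooth functions are dense in $C^1(M)$ for the strong $C^1$
topology. If a $C^1$ function $\tau$ satisfies \eqref{hsteep}, or
$g(\nabla\tau,\nabla\tau)\le-1$, then $2\tau$ satisfies the corresponding
strict inequality, which is an open condition in this topology. So it is
enough to find $C^1$ solutions of these inequalities.
\end{itemize}

Compactness of the causal diamonds will enter through two of its
consequences.

\begin{lemma}\label{closed}
In a globally hyperbolic spacetime, the sets $J^\pm(p)$ are closed, and
$J^+(K)\cap J^-(K)$ has compact closure whenever $K$ is compact.
\end{lemma}

\begin{proof}
Let $q_n\in J^+(p)$ converge to $q$, and take $b\in I^+(q)$. For large $n$,
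$q_n$ lies in the compact set $J^+(p)\cap J^-(b)$; hence so does $q$. The
case of $J^-(p)$ is dual. Next, cover $K$ by finitely many sets
$I^+(a_i)\cap I^-(b_i)$. Then $J^+(K)\cap J^-(K)$ is contained in the compact
set $\bigcup_{i,j}\big(J^+(a_i)\cap J^-(b_j)\big)$.
\end{proof}

The next result shows that Theorem \ref{t3} implies Theorem \ref{t2}.

\begin{proposition}\label{reduce}
Every spacetime has a complete Riemannian metric $h$ with $|v|_h\ge|v|$ for
all $v$. For such an $h$, any smooth solution $\tau$ of \eqref{hsteep} is a
steep Cauchy temporal function and yields a decomposition \eqref{split}.
\end{proposition}

\begin{proof}
Take a unit timelike vector field $T$ and a complete Riemannian metric
$h_0$, and put $h=h_0+g+2g(T,\cdot)^2$. In a $g$-orthonormal basis starting
with $T$, the form $h-h_0$ is the Euclidean one, so $h$ is as required.

By \eqref{hsteep}, $\tau$ is temporal. Taking $v=-\nabla\tau$ gives
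$|\nabla\tau|^2\ge|\nabla\tau|_h\ge|\nabla\tau|$, so $\tau$ is steep. As $h$
is complete, both halves of an inextensible causal curve have infinite
$h$-length. By \eqref{hsteep}, $\tau$ increases strictly from $-\infty$ to
$+\infty$ along the curve, so $\tau$ is Cauchy.

The field $X=\nabla\tau/g(\nabla\tau,\nabla\tau)$ is future-directed
timelike and $|X|_h\le d\tau(X)=1$. Hence its flow $\Phi$ is complete. With
$S=\tau^{-1}(0)$, the map $(t,x)\mapsto\Phi_t(x)$ is a $C^k$ diffeomorphism
$\R\times S\to M$, whose inverse is $q\mapsto(\tau(q),\Phi_{-\tau(q)}(q))$.
It sends $\partial_t$ to $X$, which spans the radical of $\bar g$. Thus
\eqref{bar} becomes \eqref{split}.
\end{proof}

\section{Isometric embeddings and steep temporal functions}\label{s3}

The argument of this section is essentially that of \cite[Sect.~3]{MS}.

\begin{proof}[Proof of Theorem \ref{t1}]
(i)$\Rightarrow$(ii). Write the embedding as $(\tau,F):M\to\R\times\R^{N-1}$,
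so that
$$g(v,v)=-d\tau(v)^2+\|dF(v)\|^2 .$$
A nonzero $v\in\ker d\tau$ has $dF(v)\ne0$, and so it is spacelike. Hence
$\nabla\tau$ is timelike, and we time-orient $M$ by declaring it
past-directed. The negative number
$a=g(\nabla\tau,\nabla\tau)=d\tau(\nabla\tau)$ satisfies $a\ge-a^2$, that
is, $a\le-1$. Finally, \eqref{bar} shows that $g-d\tau^2$ is a Lorentzian
metric with strictly wider cones than $g$, for which $\ker d\tau$ is still
spacelike. So $\tau$ is strictly monotone on its causal curves, and none of
them is closed.

(ii)$\Rightarrow$(i). Since $\beta\le1$ in \eqref{bar}, the metric
$g+2\,d\tau^2=(2-\beta)\,d\tau^2+\bar g$ is Riemannian. Nash's theorem gives
an isometric embedding $F$ of this metric in $\R^{N_0}$. Then
$(\sqrt2\,\tau,F):M\to\LL^{N_0+1}$ is an embedding, because $F$ is, and it
induces the metric $-2\,d\tau^2+(g+2\,d\tau^2)=g$.
\end{proof}

\section{The steep Cauchy temporal function of a globally hyperbolic
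spacetime}\label{s4}

Throughout this section $(M,g)$ is globally hyperbolic. For $A\subset M$,
let $C(A)$ be the set of future-directed causal vectors at points of $A$.
Fix a Borel probability measure $\mu$ on $M$ which has a positive continuous
density in every chart, and put
$$
V^\pm(p)=\mu(J^\pm(p)),\qquad \rho=\frac1{\min(V^+,V^-)} .
$$
The volumes $V^\pm(p)$ are positive, since $I^\pm(p)$ are nonempty open
sets.

\subsection{The exhaustion and the bump functions}

We first recall, with proof, the elementary properties of $V^\pm$ found in
\cite{Ge}.

\begin{lemma}\label{vol}
The functions $V^\pm$ are continuous, and $V^\pm(q)<V^\pm(p)$ whenever $q\in
J^\pm(p)\setminus\{p\}$.
\end{lemma}

\begin{proof}
By duality we consider only $V^+$. If $x\in J^+(p)$, then $I^+(x)\subset
I^+(p)$. So a timelike curve meets the Borel set $E=J^+(p)\setminus I^+(p)$
at most once. Fubini's theorem, applied in coordinate cubes with
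$\partial_0$ timelike, gives $\mu(E)=0$.

Let $p_n\to p$. If $x\in I^+(p)$, then $x\in J^+(p_n)$ for large $n$, because
$I^-(x)$ is open. If $x\notin J^+(p)$, then $x\notin J^+(p_n)$ for large $n$,
because $J^-(x)$ is closed. Thus the indicator functions of $J^+(p_n)$
converge to that of $J^+(p)$ off $E$, and $V^+(p_n)\to V^+(p)$ by dominated
convergence.

Now let $q\in J^+(p)\setminus\{p\}$. Then $J^+(q)\subset J^+(p)$ and, by
causality, $p$ is not in the closed set $J^+(q)$. Hence the open set
$I^+(p)\setminus J^+(q)$ is nonempty, and so it has positive measure.
\end{proof}

The following proposition contains all the global information we need.

\begin{proposition}\label{rho}
The positive continuous function $\rho$ has these properties:

(a) The set $\{\rho\le r\}$ is compact for every $r>0$.

(b) For each $p\in M$, one has $\rho>\rho(p)$ on at least one of the two sets
$J^+(p)\setminus\{p\}$ and $J^-(p)\setminus\{p\}$.
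\end{proposition}

\begin{proof}
(a) Choose a compact set $K$ with $\mu(M\setminus K)<1/r$. If $\rho(p)\le
r$, then both $J^+(p)$ and $J^-(p)$ have measure at least $1/r$, so both meet
$K$. Thus the closed set $\{\rho\le r\}$ lies in $J^-(K)\cap J^+(K)$, and
Lemma \ref{closed} applies.

(b) Suppose that $V^+(p)\le V^-(p)$, the other case being dual. For $q\in
J^+(p)\setminus\{p\}$ we get $\rho(q)\ge1/V^+(q)>1/V^+(p)=\rho(p)$.
\end{proof}

A model for (a) and (b) is the function $2|t|+\|x\|$ on Minkowski
spacetime. Property (b) lets us adapt the local construction of
\cite[Lemma 4.12]{BeSa1}, with a sublevel set of $\rho$ in place of the past
of a Cauchy hypersurface.

\begin{proposition}\label{bump}
For each $p\in M$ there are a number $r_p>\rho(p)$, a compact neighborhood
$K_p\subset\{\rho\le r_p\}$ of $p$, and a $C^{k-1}$ function $f_p$ on $M$
such that:

(i) $\supp f_p\subset\{\rho>\rho(p)-1\}$,

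(ii) $df_p\ge0$ on $C(\{\rho\le r_p\})$,

(iii) $df_p>0$ on $C(K_p)$.
\end{proposition}

\begin{proof}
We may assume that $\rho>\rho(p)$ on $J^+(p)\setminus\{p\}$. In the other
case of Proposition \ref{rho}(b), carry out the construction for the
opposite time orientation and then replace $f_p$ by $-f_p$.

Let $U$ be a convex neighborhood of $p$. Choose a smooth $\chi:M\to[0,1]$,
equal to $1$ near $p$, with compact support in $U\cap\{\rho>\rho(p)-1\}$. Then
$A=\supp d\chi$ is a compact subset of $U\setminus\{p\}$. For $o\in U$ put
$$
L_o=\{x\in U:\ \overrightarrow{ox}\ \text{is future-directed causal or zero}\}.
$$
The relation $x\in L_o$ is closed in $U\times U$. The compact set
$A\cap\{\rho\le\rho(p)\}$ misses $L_p\subset J^+(p)$, so it misses $L_o$ for
all $o$ near $p$. Fix such an $o$ with $\overrightarrow{op}$ future-directed
timelike. Then $\rho>\rho(p)$ on the compact set $A\cap L_o$, and we can
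choose $r_p>\rho(p)$ such that
\begin{equation}\label{defect}
\rho>r_p\quad\text{on }A\cap L_o .
\end{equation}

Define $j:U\to[0,\infty)$ by $j(x)=e^{1/Q_o(x)}$ if $\overrightarrow{ox}$ is
future-directed timelike, and $j(x)=0$ otherwise. In normal coordinates at
$o$, $Q_o$ is a quadratic form, negative inside the cone. There, each
derivative of $j$ is a polynomial times some $Q_o^{-m}e^{1/Q_o}$, and so it
tends to $0$ at the boundary of the cone. Hence $j$ is $C^\infty$ in these
coordinates, and $C^{k-1}$ on $U$. Where $j=0$ we have $dj=0$. Where $j>0$,
the Gauss lemma shows that $\nabla j=-jQ_o^{-2}\nabla Q_o$ is past-directed
timelike, so $dj>0$ on $C(\{j>0\})$.

Let $f_p=\chi j$, extended by zero outside $U$. Then (i) holds, and on $U$
$$df_p=\chi\,dj+j\,d\chi .$$
The last term vanishes outside $A\cap L_o$. By \eqref{defect} it vanishes on
$\{\rho\le r_p\}$, which proves (ii). For (iii), let $K_p$ be any compact
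neighborhood of $p$ on which $\chi=1$, $j>0$ and $\rho\le r_p$.
\end{proof}

\subsection{Construction of the temporal function}

\begin{proof}[Proof of Theorem \ref{t3}]
For each integer $m\ge0$, cover the compact set $\{m\le\rho\le m+1\}$ by
finitely many of the neighborhoods $K_p$, with $p$ in that set. Each sublevel
set of $\rho$ contains only finitely many of the points so chosen. By
Proposition \ref{bump}(i), the supports of the corresponding functions $f_p$
form a locally finite family. Since $r_p>\rho(p)$, only finitely many of the
numbers $r_p$ lie below any given bound. So we can list the chosen points as
$p_1,p_2,\dots$ in such a way that, writing $r_i,K_i,f_i$ for
$r_{p_i},K_{p_i},f_{p_i}$,
$$r_1\le r_2\le r_3\le\cdots .$$
If $l>i$, then $K_i\subset\{\rho\le r_i\}\subset\{\rho\le r_l\}$, and
Proposition \ref{bump}(ii) gives
\begin{equation}\label{later}
df_l\ge0\quad\text{on }C(K_i)\qquad\text{for all }l>i .
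\end{equation}

By Proposition \ref{bump}(iii), $df_i$ has a positive minimum on the compact
set $\{v\in C(K_i):|v|_h=1\}$. So we can choose $c_1,c_2,\ldots>0$
successively, with $c_i$ so large that
\begin{equation}\label{earlier}
c_1\,df_1(v)+\dots+c_i\,df_i(v)\ge|v|_h\quad\text{for all }v\in C(K_i).
\end{equation}
The locally finite sum
$$\tau=\sum_i c_if_i$$
satisfies $d\tau(v)\ge|v|_h$ on each $C(K_i)$, by \eqref{later} and
\eqref{earlier}. As the sets $K_i$ cover $M$, this is \eqref{hsteep}. If
$k=\infty$, then $\tau$ is smooth. Otherwise it is $C^{k-1}$, and the
approximation recalled in Section \ref{s2} gives a smooth solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2} and Corollary \ref{c1}]
Apply Theorem \ref{t3} to the metric $h$ of Proposition \ref{reduce}. That
proposition gives Theorem \ref{t2}, and the map $(\sqrt2\,\tau,F)$ of Section
\ref{s3} is the required embedding.
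\end{proof}

\begin{remark}
After Proposition \ref{rho}, global hyperbolicity was not used again. So any
spacetime with a positive continuous function satisfying (a) and (b) has a
Cauchy temporal function. Since a spacetime with a Cauchy hypersurface is
globally hyperbolic \cite{Ge}, the existence of such a function $\rho$
characterizes global hyperbolicity.
\end{remark}

\section{Appendix}

We indicate which steps of the earlier proofs of Theorem \ref{t2} have been
removed.

\smallskip

(A) {\em The proof of M\"uller and S\'anchez} \cite[Sect.~4]{MS} uses the same
local functions as ours, and orders them by Geroch's Cauchy time function
$t$. This function has no lowest level and its slabs may be noncompact, so
the construction proceeds in stages. A first induction, over thin slabs,
builds a function on each truncated cone $J^+(p)\cap J^-(S)$. These functions
are summed over a ``fat cone covering'' of a slice. A second induction passes
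from each unit slab to the next. The regions $t\ge0$ and $t\le0$ are
treated separately, and additional lower bounds ensure the Cauchy property.
The function $\rho$, by contrast, has compact sublevel sets, and all these
stages reduce to the recursion \eqref{earlier}.

\smallskip

(B) {\em Minguzzi's proof} \cite{Mi1} replaces the cone functions by the
integrals $\int_{J^\pm(p)}\varphi$, with $\varphi\ge0$ compactly supported.
These are monotone along all causal curves, so there is no defect to repair.
The difficulty moves to the statement that they are $C^1$ with timelike or
vanishing gradient, which is quoted from \cite{CGM}. Its proof
\cite[Sects.~2, 3]{CGM} uses the continuity of the null cut distance, Jacobi
fields along the generators of the light cones, Stokes' theorem on Lipschitz
domains, and the fact that the cut loci have measure zero. Granted this
statement and Geroch's theorem, \cite{Mi1} runs an induction on each side of
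a Cauchy hypersurface, and finally smooths the resulting $C^1$ function. In
Section \ref{s4}, volume functions are never differentiated and Lemma
\ref{vol} suffices. The existence of a Cauchy time function is a conclusion
there, and for a smooth metric no approximation is needed.

\smallskip

(C) {\em The proofs for cone fields} \cite{BS1,Mi3} pass through enlarged cone
fields and general smoothing results. In return, they apply to cone fields of
very low regularity. Proposition \ref{bump} uses the exponential map, and we
make no claim in that generality.

\end{document}
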